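\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{question}[theorem]{\bf Question}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Tr}{Tr}

\title{The edge distribution of random subgraphs of properly edge-coloured graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each colour class of a properly edge-coloured $K_n$ independently with probability $p$. Alon, Pokrovskiy and Sudakov showed that the resulting graph has at least about the expected number of edges between any two sets of size much larger than $(\log n/p)^2$, and asked whether $2$ can be replaced by any exponent greater than $1$. We prove that the number of edges is close to its expectation, from both sides, once the sets have size
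$$C\big(p^{-1}\log n\,\log(p^{-1}\log n)+p^{-3/2}\log^7(1/p)\big).$$
The first term is best possible. This determines the correct size up to a constant factor for $p\geq(\log n)^{-2+o(1)}$, answers the question for all $p\geq(\log n)^{-2}$, and lowers the exponent from $2$ to $3/2+o(1)$ for every $p$. The same bound holds for the independence number of a random Cayley graph of an arbitrary finite group, where the exponent $3/2$ was known only for abelian groups. For small $p$ the full question remains open.
\end{abstract}

\section{Introduction}
An edge-colouring of a graph is \emph{proper} if every colour class is a matching. The \emph{$p$-random colour subgraph} of a properly edge-coloured graph is obtained by keeping each colour class, as a whole, independently with probability $p$. When the edges of $K_n$ all have different colours, this is the binomial random graph $G(n,p)$. When the colouring comes from a group or a Latin square, the subgraph is determined by only about $n$ coin tosses. In this way one obtains random Cayley sum graphs, and close relatives of random Cayley graphs and of random Latin square graphs~\cite{CM}. This paper is about how much of the edge distribution of $G(n,p)$ survives such strong dependence.

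One source of interest in these graphs is the search for rainbow subgraphs. Alon, Pokrovskiy and Sudakov~\cite{APS} used them as reservoirs of colours to find a rainbow cycle of length $n-O(n^{3/4})$ in every properly edge-coloured $K_n$. This was an approximate form of Andersen's rainbow path conjecture, which Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP} have since proved for large $n$. The main tool in~\cite{APS} says that the $p$-random colour subgraph $G$ typically has at least $(1-o(1))p|A||B|$ edges between any two disjoint sets with $|A|,|B|\gg(\log n/p)^2$. In $G(n,p)$ the same holds for $|A|,|B|\gg\log n/p$. That paper ends by asking for the smallest size that works for every colouring, and in particular poses the following question.

\begin{question}[Alon, Pokrovskiy and Sudakov, \cite{APS}]\label{Question}
Let $\alpha>0$. Does the $p$-random colour subgraph $G$ of a properly edge-coloured $K_n$ satisfy, with high probability, $e_G(A,B)\geq(1-o(1))p|A||B|$ for all disjoint $A,B$ with $|A|,|B|\gg(\log n/p)^{1+\alpha}$?
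\end{question}

A second source is the study of random Cayley graphs. Extending work with Orlitsky~\cite{AO}, Alon~\cite{A07,A13} showed that the random Cayley graph of density $p$ on a group of order $n$ typically has independence number $O((\log n/p)^2)$. He conjectured that $p^{-1}(\log n)^{O(1)}$ is the truth.

There has been much progress on both problems for fixed $p$ and for abelian groups. For $p=1/2$, Green~\cite{Green} showed that the independence number has order $\log n$ in cyclic groups and order $\log n\log\log n$ in $\mathbb F_2^d$. Konyagin and Shkredov~\cite{KS} proved that Cayley sum graphs of abelian groups with $p=1/2$ typically have the expected density on all sets of size $(\log n)^{1+\alpha}$. For fixed $p$, Conlon, Fox, Pham and Yepremyan~\cite{CFPY} bounded the independence number by $O(\log n\log\log n)$ for all groups and all proper colourings. For small $p$, Alon and Pham~\cite{AP} obtained the bound $O(p^{-3/2}(\log n)^{19/4})$ in abelian groups, and Chae and Lee~\cite{CL} extended their approach to pairs of sets with no edges between them and to hypergraphs. These last two proofs use Fourier analysis. To our knowledge, no exponent of $1/p$ below $2$ was known for general groups or general colourings, even for the independence number.

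We obtain the exponent $3/2$ for every proper colouring, together with the optimal dependence on $n$. Write
$$s_0(n,p)=\frac{\log n}{p}\,\log\Big(\frac{\log n}{p}\Big)+\frac{\log^7(1/p)}{p^{3/2}}.$$

\begin{theorem}\label{TheoremComplete}
For every $\varepsilon>0$ there is a $C$ such that the following holds for all $n\geq3$ and $0<p\leq1/2$. Let $G$ be the $p$-random colour subgraph of a properly edge-coloured $K_n$. With probability at least $1-1/n$, all disjoint sets $A,B$ with $|A|,|B|\geq Cs_0(n,p)$ satisfy
$$(1-\varepsilon)p|A||B|\leq e_G(A,B)\leq(1+\varepsilon)p|A||B|.$$
\end{theorem}

The first term of $s_0$ cannot be reduced, even if we only ask for one edge between $A$ and $B$ (Proposition~\ref{PropositionLower}). For $p\geq(\log\log n)^{12}/(\log n)^2$ this term is at least a constant multiple of the second, so in that range the theorem identifies the smallest admissible size up to a constant factor. It gives a positive answer to Question~\ref{Question} for every $\alpha>0$ when $p\geq(\log n)^{-2}$, and for every $p$ when $\alpha>1/2$. We do not settle the question for all $\alpha$ and $p$, and we do not prove Alon's conjecture.

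The \emph{random Cayley graph} of density $p$ on a group is formed by selecting each set $\{g,g^{-1}\}$, $g\neq1$, independently with probability $p$, and joining $x$ to $y$ when $x^{-1}y$ is selected.

\begin{corollary}\label{CorollaryCayley}
The conclusion of Theorem~\ref{TheoremComplete} holds for the random Cayley graph of density $p$ on any group of order $n$. In particular, its independence number is $O(s_0(n,p))$ with high probability.
\end{corollary}

Both statements follow from a more general one, in which the host graph is arbitrary. It shows that sampling colours preserves the number of edges in every induced subgraph, up to an error that depends on $n$ only through a single logarithm.

\begin{theorem}\label{TheoremGeneral}
For every $\varepsilon>0$ there is a $C$ such that the following holds. Let $\Gamma$ be a properly edge-coloured graph on $n\geq2$ vertices, let $0<p\leq1$, and let $G$ be its $p$-random colour subgraph. With probability at least $1-1/n$, every set $W$ of $s\geq2$ vertices satisfies
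$$\big|e_G(W)-p\,e_\Gamma(W)\big|\leq\varepsilon p\,e_\Gamma(W)+C\big(s\log s\log n+s^{4/3}\log^{13/3}s\big).$$
\end{theorem}

The proof works with the vector that counts the edges of each colour inside $W$. We split this vector according to the size of its entries, and approximate each piece by an average of vectors from a small fixed family. A union bound is then needed only over these families. As in~\cite{AP}, popular colours are treated by a spectral approximation and unpopular ones by sampling vertices; here a matrix argument takes the place of Fourier analysis. To get the right dependence on $n$, we first move the problem into a set of only $\exp(O(\log^3s))$ vertices. This step develops the idea from~\cite{CFPY} of describing a set through a few of its colours.

\subsection*{Notation}
For a graph $G$, we write $e_G(W)$ for the number of edges inside $W$ and $e_G(A,B)$ for the number of edges between disjoint sets $A$ and $B$. In Sections~\ref{SectionSpanning} and~\ref{SectionApproximating}, $\Gamma$ is a fixed properly edge-coloured graph on $n$ vertices. Vectors are indexed by its colours, of which there are at most $n^2$. For a vertex set $W$, the vector $r_W$ has $r_W(c)$ equal to the number of edges of colour $c$ inside $W$. Thus $r_W(c)\leq|W|/2$ and $\|r_W\|_1=e_\Gamma(W)$. For a set of colours $T$, we let $\Gamma_T[W]$ be the graph on $W$ formed by the edges with colours in $T$. Logarithms are natural unless a base is shown, and $f\gg g$ means that $f/g\to\infty$.

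\section{Spanning a set with few colours}\label{SectionSpanning}

In this section we attach to a set $W$ of $s\geq2$ vertices short lists of colours, along which one can move quickly between the ends of most edges of $W$. Throughout, $t=\lceil\log_2s\rceil$.

The first lemma is a known bound for parallel greedy spanners~\cite{HHT,BHHT,PT}. We include a proof, which counts increasing walks as in~\cite{BHP,BHHT}.

\begin{lemma}\label{LemmaMatchings}
Let $M_1,\dots,M_k$ be matchings on a set of $s$ vertices. Suppose that the ends of each edge of $M_i$ are at distance greater than $2t$ in $M_1\cup\dots\cup M_{i-1}$. Then $\sum_i|M_i|\leq4ts$.
\end{lemma}
\begin{proof}
The matchings are edge-disjoint. Call a walk \emph{increasing} if it has $t$ edges and these come from matchings with strictly increasing indices.

Suppose that two different increasing walks have the same first vertex and the same last vertex. Delete their longest common final segment. The remaining walks end at a common vertex with different last edges, and these edges lie in different matchings. Let $e\in M_i$ be the one with the larger index. All other edges of the two walks have index below $i$, and they join the ends of $e$ by a walk of length less than $2t$. This is impossible, so there are at most $s^2$ increasing walks.

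On the other hand, any set of at least $ts/2$ of the edges contains an increasing walk. To see this, put a token on each vertex, go through the edges in order of index, and swap the tokens at the ends of each edge. There are at least $ts$ moves, so some token moves at least $t$ times. By repeatedly finding a walk and deleting one of its edges, we see that any set of $m'$ edges contains at least $m'-ts/2$ increasing walks.

Now suppose that $m=\sum_i|M_i|>4ts$, and keep each edge independently with probability $q=ts/m<1/4$. Comparing the two bounds in expectation gives $q^ts^2\geq qm-ts/2=ts/2\geq1$. But $q^ts^2<4^{-t}s^2\leq1$, a contradiction.
\end{proof}

An edge inside $W$ is \emph{$T$-spanned} if its ends are at distance at most $2t$ in $\Gamma_T[W]$. We call $T$ a \emph{$b$-spanning set} for $W$ if every colour has at most $b$ edges inside $W$ that are not $T$-spanned. The point of the next lemma is that a single bound covers all scales together.

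\begin{lemma}\label{LemmaSpanning}
For every set $W$ of $s$ vertices and every $\delta>0$ there are sets of colours $T_1,T_2,\dots$, each of size at most $s^2/2$, such that $T_j$ is a $\delta2^j$-spanning set for $W$ and
$$\sum_{j\geq1}2^j|T_j|\leq8ts/\delta.$$
\end{lemma}
\begin{proof}
Choose colours $c_1,c_2,\dots$ greedily. Let $c_i$ be a colour with the largest number of edges inside $W$ that are not $\{c_1,\dots,c_{i-1}\}$-spanned, and let $M_i$ be the set of those edges. Stop when every edge inside $W$ is spanned. The chosen colours are distinct, they all appear inside $W$, and $|M_1|\geq|M_2|\geq\cdots$. The matchings $M_i$ satisfy the hypothesis of Lemma~\ref{LemmaMatchings}.

Put $T_j=\{c_i:|M_i|>\delta2^j\}$. This is an initial segment of the sequence, so by the greedy rule it is a $\delta2^j$-spanning set. Moreover
$$\sum_j2^j|T_j|=\sum_i\ \sum_{j:\,2^j<|M_i|/\delta}2^j\leq\frac2\delta\sum_i|M_i|\leq\frac{8ts}{\delta}.\qedhere$$
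\end{proof}

We will use these colours to cut $W$ into pieces of small diameter. The following random partition is standard, and goes back to Linial and Saks~\cite{LS} and Bartal~\cite{Bartal}.

\begin{lemma}\label{LemmaPartition}
Let $H$ be a graph on $s$ vertices, let $0<\delta\leq1$, and put $R=(8t/\delta)\log(2s/\delta)$. There is a random partition of $V(H)$ with the following properties. Two vertices in the same part are always at distance at most $R$ in $H$. Two given vertices at distance at most $2t$ lie in different parts with probability at most $\delta$.
\end{lemma}
\begin{proof}
Give each vertex $x$ an independent exponential random radius $R_x$ of rate $\beta=\delta/(4t)$. Go through the vertices in a fixed order, and for each $x$ form a part from the unassigned vertices at distance at most $R_x$ from $x$ in $H$.

Let $u,v$ be at distance at most $2t$, and condition on $x$ being the first vertex whose ball meets $\{u,v\}$. Since the exponential distribution is memoryless, this ball contains both vertices with probability at least $e^{-2t\beta}\geq1-\delta/2$. The probability that some $R_x$ exceeds $R/2$ is at most $se^{-\beta R/2}=\delta/2$. When that happens, use the partition into single vertices instead.
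\end{proof}

\section{Approximating colour counts}\label{SectionApproximating}

Here we construct the small families of vectors over which the union bound will be taken. The main result of the section is Lemma~\ref{LemmaFamily}. We use Bernstein's inequality in the following form.

\begin{lemma}\label{LemmaBernstein}
Let $X$ be a sum of independent random variables with values in $[0,M]$. For $0<\varepsilon\leq1$ and $\lambda>0$,
$$\PP\big(|X-\E X|>\varepsilon\,\E X+3M\lambda/\varepsilon\big)\leq2e^{-\lambda}.$$
\end{lemma}
\begin{proof}
Bernstein's inequality (see~\cite{BLM}) says that $\PP(|X-\E X|>u)$ is at most $2\exp(-u^2/(2\operatorname{Var}X+2Mu/3))$. For $u=\varepsilon\E X+3M\lambda/\varepsilon$ we have $\operatorname{Var}X\leq M\,\E X\leq Mu/\varepsilon$. The exponent is therefore at most $-3\varepsilon u/(8M)\leq-\lambda$.
\end{proof}

A \emph{weighted system of size $s$} consists of disjoint non-empty vertex sets $Z_1,\dots,Z_m$ and positive weights $w_1,\dots,w_m$ with
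$$\sum_i|Z_i|\leq s\qquad\text{and}\qquad\sum_iw_i|Z_i|=s.$$
Its \emph{count vector} is $g=\sum_iw_ir_{Z_i}$. We give two ways of approximating a count vector. The first is the matrix multiplicative weights method of Tsuda, R\"atsch and Warmuth~\cite{TRW}, used as in the online learning of quantum states~\cite{ACHKN}. It relies on the Golden--Thompson inequality, which states that $\Tr e^{X+Y}\leq\Tr(e^Xe^Y)$ for real symmetric matrices $X,Y$ (see~\cite{Bhatia}).

\begin{lemma}\label{LemmaSpectral}
Let $U$ be a non-empty set of at most $N$ vertices, where $N\geq2$. Let $s\geq2$ and $0<\eta\leq1$. There is a family of vectors $\cG(U,s,\eta)$ with
$$\log|\cG(U,s,\eta)|\leq3\eta^{-2}\log^2N$$
such that, for the count vector $g$ of any weighted system of size $s$ inside $U$, some $f\in\cG(U,s,\eta)$ satisfies $\|f-g\|_\infty\leq\eta s$.
\end{lemma}
\begin{proof}
Let $A_c$ be the $U\times U$ adjacency matrix of the edges of colour $c$. These edges form a matching, so $A_c$ has operator norm at most $1$. For a symmetric matrix $H$ put $\sigma(H)=e^H/\Tr e^H$. Let $\cG(U,s,\eta)$ consist of the vectors
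$$f_H(c)=\tfrac s2\Tr\big(\sigma(H)A_c\big),$$
where $H$ is a sum of at most $\eta^{-2}\log N$ matrices of the form $\pm\eta A_c$. At most $N^2/2$ of the $A_c$ are non-zero, so there are at most $(N^2+1)^{\eta^{-2}\log N}$ such sums. This gives the stated size.

Given a weighted system, let $\rho=s^{-1}\sum_iw_i1_{Z_i}1_{Z_i}^{\mathsf T}$. This matrix is positive semidefinite, has trace $1$, and satisfies $g(c)=\frac s2\Tr(\rho A_c)$. Define
$$\Phi(H)=\log\Tr e^H-\Tr(\rho H).$$
The largest eigenvalue of $H$ lies between $\Tr(\rho H)$ and $\log\Tr e^H$, so $\Phi(H)\geq0$. Also $\Phi(0)\leq\log N$.

Suppose that $|f_H(c)-g(c)|>\eta s$ for some $c$. Then one of the matrices $M=\pm A_c$ satisfies $\Tr(\rho M)-\Tr(\sigma(H)M)>2\eta$. Since $e^x\leq1+x+x^2$ for $|x|\leq1$, the Golden--Thompson inequality gives
$$\Tr e^{H+\eta M}\leq\Tr(e^He^{\eta M})\leq\big(1+\eta\Tr(\sigma(H)M)+\eta^2\big)\Tr e^H.$$
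Hence $\Phi(H+\eta M)\leq\Phi(H)-\eta^2$. Starting from $H=0$, we can make at most $\eta^{-2}\log N$ such steps. When no step is possible, $f_H$ is the required vector.
\end{proof}

The second approximation is a weighted version of the vertex sampling in~\cite{AP}.

\begin{lemma}\label{LemmaSampling}
Let $g$ be the count vector of a weighted system $(Z_i,w_i)$ of size $s\geq2$. Let $\mu\geq1$ and $0<\delta\leq1$, and put
$$\Lambda=3\delta^{-2}\log(4s^2),\qquad q_i=\min\big\{1,\sqrt{\Lambda w_i/\mu}\,\big\}.$$
There are sets $Y_i\subseteq Z_i$ with $\sum_i|Y_i|\leq2s\sqrt{\Lambda/\mu}$ such that $f=\sum_iw_iq_i^{-2}r_{Y_i}$ satisfies $|f(c)-g(c)|\leq\delta(g(c)+\mu)$ for every colour $c$.
\end{lemma}
\begin{proof}
Put each vertex of $Z_i$ into $Y_i$ independently with probability $q_i$, so that $\E f=g$. Fix a colour $c$. The sets with $q_i=1$ contribute a constant to $f(c)$. An edge of colour $c$ in any other set contributes either $0$ or $\mu/\Lambda$. These contributions are independent, as the edges are disjoint. By Lemma~\ref{LemmaBernstein} with $\lambda=\log(4s^2)$, the inequality for $c$ fails with probability at most $1/(2s^2)$. At most $s^2/2$ colours appear inside the sets $Z_i$, so all the inequalities hold with probability at least $3/4$.

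By the Cauchy--Schwarz inequality,
$$\E\sum_i|Y_i|\leq\sqrt{\Lambda/\mu}\,\sum_i\sqrt{w_i}\,|Z_i|\leq s\sqrt{\Lambda/\mu}.$$
So the size bound holds with probability at least $1/2$, and some outcome has both properties.
\end{proof}

Applied directly to $W$, either lemma would pay a factor of $\log n$ for every colour or vertex that it records. We avoid this by applying them to a small random sample of the pieces from Section~\ref{SectionSpanning}. The resulting approximation is not accurate for all colours simultaneously, but it is accurate for each colour on average, and that will be enough.

\begin{lemma}\label{LemmaFamily}
For every $0<\delta\leq1/16$ there is a $C_\delta$ such that the following holds. For all integers $2\leq s\leq n$, $1\leq\mu\leq s$ and $0\leq k\leq s^2/2$, there is a family of vectors $\cF(s,\mu,k)$ with
\begin{equation}\label{EqFamily}
\log|\cF(s,\mu,k)|\leq C_\delta\Big(\Big(k+\frac s\mu\Big)\log n+\min\Big\{\frac{s^2\log^6s}{\mu^2},\ \frac{s\log^{7/2}s}{\sqrt\mu}\Big\}\Big)
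\end{equation}
and with the following property. If $W$ is a set of $s$ vertices with a $\delta\mu$-spanning set of size $k$, then there is a random vector $f\in\cF(s,\mu,k)$ such that, for every colour $c$,
\begin{enumerate}
\item[(i)] $\E|f(c)-r_W(c)|\leq\sqrt\delta\,(r_W(c)+\mu)$;
\item[(ii)] $\PP(f(c)>\mu/2)\leq10\,r_W(c)^2/\mu^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Implicit constants in this proof depend only on $\delta$. Let $R=O(\log^2s)$ be as in Lemma~\ref{LemmaPartition}, let $\Lambda$ be as in Lemma~\ref{LemmaSampling}, and put $h=\lceil s/(\delta\mu)\rceil=O(s/\mu)$.

We first define the family. Choose a set $T$ of $k$ colours and vertices $v_1,\dots,v_h$ of $\Gamma$. There are at most $n^{2k+h}$ choices. Let $U$ be the set of vertices that can be reached from some $v_i$ by a path of length at most $R$ with all its colours in $T$. As the colouring is proper, $|U|\leq N$, where $N=h(s^2+1)^R$ and $\log N=O(\log^3s)$. To each choice we attach the vectors of one of the following two types.
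\begin{enumerate}
\item[(a)] All members of $\cG(U,s,\delta\mu/s)$. The logarithm of their number is $O(s^2\mu^{-2}\log^6s)$.
\item[(b)] All vectors $\sum_{i=1}^mw_iq_i^{-2}r_{Y_i}$ in which $m\leq h$, each $w_i$ equals $sa_i/(hz_i)$ for some integers $1\leq a_i\leq h$ and $1\leq z_i\leq s$, the $q_i$ are as in Lemma~\ref{LemmaSampling}, and the sets $Y_i\subseteq U$ have total size at most $y=2s\sqrt{\Lambda/\mu}$. There are at most $h(hs)^h(hN+1)^y$ of these, and the logarithm of this number is $O(s\mu^{-1}\log n+s\mu^{-1/2}\log^{7/2}s)$.
\end{enumerate}
We use type (a) if the minimum in~\eqref{EqFamily} is attained by its first term, and type (b) otherwise. The union over all choices is $\cF(s,\mu,k)$, and it satisfies~\eqref{EqFamily}.

Now let $T$ be a $\delta\mu$-spanning set of size $k$ for $W$. Apply Lemma~\ref{LemmaPartition} to $\Gamma_T[W]$ to get a random partition $\mathcal P$ of $W$, and write $Z(v)$ for the part containing $v$. Choose $v_1,\dots,v_h\in W$ uniformly and independently, and let
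$$g=\sum_{i=1}^h\frac{s}{h|Z(v_i)|}\,r_{Z(v_i)}.$$
Let $Z_1,\dots,Z_m$ be the distinct parts among the $Z(v_i)$, and suppose that $Z_i$ occurs $a_i$ times. Then $g$ is the count vector of the weighted system of size $s$ with weights $w_i=sa_i/(h|Z_i|)$. This system lies inside the set $U$ defined by $T$ and $v_1,\dots,v_h$. So Lemma~\ref{LemmaSpectral} or Lemma~\ref{LemmaSampling}, according to the type, gives $f\in\cF(s,\mu,k)$ with
\begin{equation}\label{EqClose}
|f(c)-g(c)|\leq\delta(g(c)+\mu)\qquad\text{for every }c.
\end{equation}

To check (i) and (ii), fix $c$ and write $r=r_W(c)$. Let $r'=\sum_{Z\in\mathcal P}r_Z(c)$, so that $r'\leq r$. At most $\delta\mu$ edges of colour $c$ inside $W$ are not $T$-spanned, and each of the others joins different parts with probability at most $\delta$. Hence $\E(r-r')\leq\delta(r+\mu)$.

Given $\mathcal P$, the number $g(c)$ is a sum of independent terms $X_1,\dots,X_h$ with total mean $r'$. Since $r_Z(c)\leq|Z|/2$, each term lies in $[0,\delta\mu/2]$. The conditional variance of $g(c)$ is therefore at most $\delta\mu r/2$, and so $\E|g(c)-r'|\leq\sqrt\delta\,(r+\mu)/2$. Together with~\eqref{EqClose} this gives
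$$\E|f(c)-r|\leq\big(2\delta+\sqrt\delta/2\big)(r+\mu)\leq\sqrt\delta\,(r+\mu).$$

Finally, if $f(c)>\mu/2$ then~\eqref{EqClose} forces $g(c)>\mu/3$. In that case
$$\sum_{i\neq i'}X_iX_{i'}\geq g(c)\big(g(c)-\delta\mu/2\big)\geq\mu^2/10.$$
The left-hand side has expectation at most $r^2$, so (ii) follows from Markov's inequality.
\end{proof}

\section{Edge distribution}

We now prove the results stated in the introduction. For Theorem~\ref{TheoremGeneral} we cut $r_W$ into horizontal layers, one for each power of two, and approximate the layer at height $\mu$ using Lemma~\ref{LemmaFamily}. The union bound for that layer produces an error of about $\mu\log|\cF(s,\mu,k)|$. Lemma~\ref{LemmaSpanning} lets us add up these errors without losing another logarithm.

\begin{proof}[Proof of Theorem~\ref{TheoremGeneral}]
We may assume that $\varepsilon\leq1$. Put $\theta=\varepsilon/5$ and $\delta=(\theta/16)^4$. Implicit constants depend only on $\varepsilon$. Let $\xi(c)$ be $1$ if the colour $c$ is kept and $0$ otherwise, so that $e_G(W)=\langle\xi,r_W\rangle$.

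For $\mu=2,4,8,\dots$ define
$$\varphi_\mu(x)=\min\big\{\max\{x-\mu/2,0\},\ \mu/2\big\},$$
and put $\varphi_1(x)=\min\{x,1\}$. We apply these functions to vectors coordinatewise. Sums over $\mu$ below run over the powers of two with $2\leq\mu\leq s$. For $0\leq x\leq s/2$ we have
\begin{equation}\label{EqLayers}
x=\varphi_1(x)+\sum_\mu\varphi_\mu(x).
\end{equation}

Consider the families $\cF(s,\mu,k)$ of Lemma~\ref{LemmaFamily} for all admissible $s$ and $k$ and all powers of two $2\leq\mu\leq s$. For $\mu=1$ use instead the family $\{r_W:|W|=s\}$, which has at most $n^s$ members. This makes at most $n^4$ families, none of which depends on $\xi$. For each member $f$ of such a family $\cF$, the entries of $\varphi_\mu(f)$ lie in $[0,\mu]$. Apply Lemma~\ref{LemmaBernstein} with $\lambda=\log|\cF|+6\log n$ and take a union bound. With probability at least $1-2n^{-2}\geq1-1/n$, every $f$ in every one of the families satisfies
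\begin{equation}\label{EqGood}
\big|\langle\xi,\varphi_\mu(f)\rangle-p\|\varphi_\mu(f)\|_1\big|\leq\theta p\|\varphi_\mu(f)\|_1+\frac{3\mu}{\theta}\big(\log|\cF|+6\log n\big).
\end{equation}
Fix a $\xi$ with this property. All remaining randomness is auxiliary.

Let $W$ be a set of $s\geq2$ vertices, and take $T_1,T_2,\dots$ from Lemma~\ref{LemmaSpanning}. For $\mu=2^j$ put $k_\mu=|T_j|$, and let $f_\mu\in\cF(s,\mu,k_\mu)$ be the random vector given by Lemma~\ref{LemmaFamily}. Define
$$\tilde r=\varphi_1(r_W)+\sum_\mu\E\,\varphi_\mu(f_\mu).$$

\begin{claim}\label{ClaimRelative}
Every colour $c$ satisfies $|\tilde r(c)-r_W(c)|\leq\theta\,r_W(c)$.
\end{claim}
\begin{proof}
Write $r=r_W(c)$ and $\Delta_\mu=\E|\varphi_\mu(f_\mu(c))-\varphi_\mu(r)|$. By~\eqref{EqLayers} it is enough to show that $\sum_\mu\Delta_\mu\leq\theta r$. If $r=0$, then property (ii) gives $\Delta_\mu=0$ for all $\mu$, so assume that $r>0$.

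Suppose first that $\mu\geq\delta^{-1/4}r$. Then $\varphi_\mu(r)=0$, and (ii) gives $\Delta_\mu\leq5r^2/\mu$. These values of $\mu$ contribute at most $10\delta^{1/4}r$ in total.

For the remaining values we use the bound $\Delta_\mu\leq3\sqrt\delta\,\mu$. When $r\leq2\mu$ this follows from (i), because $\varphi_\mu$ is $1$-Lipschitz. When $r>2\mu$, both $\varphi_\mu(r)$ and $\varphi_\mu(f_\mu(c))$ equal $\mu/2$ unless $|f_\mu(c)-r|>r/2$. By (i) and Markov's inequality this exception has probability at most $3\sqrt\delta$, so the bound holds again. The values $\mu<\delta^{-1/4}r$ thus contribute at most $6\delta^{1/4}r$. Since $16\delta^{1/4}=\theta$, the claim follows.
\end{proof}

Take expectations in~\eqref{EqGood} for each $f_\mu$, and add the results to the inequality for $\varphi_1(r_W)$. All the vectors involved are non-negative, so we obtain
\begin{equation}\label{EqTilde}
\big|\langle\xi,\tilde r\rangle-p\|\tilde r\|_1\big|\leq\theta p\|\tilde r\|_1+Q,
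\end{equation}
where, by~\eqref{EqFamily},
$$Q=O\Big(s\log n+\sum_\mu(\mu k_\mu+s)\log n+\sum_\mu\min\Big\{\frac{s^2\log^6s}{\mu},\ s\sqrt\mu\,\log^{7/2}s\Big\}\Big).$$
The first sum is $O(s\log s\log n)$ by Lemma~\ref{LemmaSpanning}. Split the second sum at $\mu=s^{2/3}\log^{5/3}s$. Each side is bounded by a geometric series with sum $O(s^{4/3}\log^{13/3}s)$.

By Claim~\ref{ClaimRelative}, the number $\langle\xi,\tilde r\rangle$ lies between $(1-\theta)e_G(W)$ and $(1+\theta)e_G(W)$. Likewise $\|\tilde r\|_1$ lies between $(1-\theta)e_\Gamma(W)$ and $(1+\theta)e_\Gamma(W)$. Substituting into~\eqref{EqTilde} gives
$$\frac{(1-\theta)^2p\,e_\Gamma(W)-Q}{1+\theta}\leq e_G(W)\leq\frac{(1+\theta)^2p\,e_\Gamma(W)+Q}{1-\theta}.$$
As $\theta\leq1/5$, it follows that $|e_G(W)-p\,e_\Gamma(W)|\leq5\theta p\,e_\Gamma(W)+2Q$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremComplete}]
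Let $\Gamma$ be the bipartite graph on $V(K_n)\times\{0,1\}$ in which $(x,0)$ and $(y,1)$ are joined whenever $x\neq y$, by an edge with the colour of $xy$. This colouring is proper. Apply Theorem~\ref{TheoremGeneral} to $\Gamma$ with $\varepsilon/2$, and consider the sets $W=(A\times\{0\})\cup(B\times\{1\})$. With probability at least $1-1/(2n)$, all disjoint $A,B$ with $|A|=|B|=s$ satisfy
\begin{equation}\label{EqPairs}
\frac{|e_G(A,B)-ps^2|}{ps^2}\leq\frac\varepsilon2+C'\Big(\frac{\log n\,\log(2s)}{ps}+\frac{\log^{13/3}(2s)}{ps^{2/3}}\Big),
\end{equation}
where $C'$ depends only on $\varepsilon$. For $s\geq Cs_0(n,p)$, both fractions in the bracket tend to $0$ as $C\to\infty$, uniformly in $n$ and $p$. For the first fraction this uses the first term of $s_0$, and for the second it uses the second term. So for large $C$ the right-hand side is at most $\varepsilon$. If $|A|<|B|$, apply this to $A$ and every subset of $B$ of size $|A|$, and take the average.
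\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorollaryCayley}]
Split the non-identity elements of the group into two sets $X_1,X_2$, neither of which contains two distinct mutually inverse elements. Let $\Gamma_i$ be the bipartite graph on two copies of the group in which $(x,0)$ and $(y,1)$ are joined, with colour $x^{-1}y$, whenever $x^{-1}y\in X_i$. Each $\Gamma_i$ is properly coloured, and its colours are selected independently. For disjoint $A,B$, every pair in $A\times B$ gives an edge of exactly one $\Gamma_i$. Applying Theorem~\ref{TheoremGeneral} to both graphs and adding gives~\eqref{EqPairs} with probability at least $1-1/n$, and we finish as before. The bound on the independence number follows by splitting an independent set into two halves.
\end{proof}

It remains to show that the first term of $s_0$ is needed. This is Green's subspace example~\cite{Green}, with the calculation carried out for general $p$.

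\begin{proposition}\label{PropositionLower}
Let $n=2^d$ and $n^{-1/5}\leq p\leq1/2$. Give the edge $xy$ of the complete graph on $\mathbb F_2^d$ the colour $x+y$. With high probability, the $p$-random colour subgraph has an independent set of size $\Omega\big(p^{-1}\log n\,\log(p^{-1}\log n)\big)$.
\end{proposition}
\begin{proof}
Let $u$ be the largest integer with $2^u/u\leq\log n/(8p)$. Then $2^u$ has the required order, and $4^u\leq n^{1/2}$ for large $n$. Let $X$ count the $u$-dimensional subspaces none of whose non-zero elements is a kept colour. Every such subspace is an independent set.

A fixed $u$-dimensional subspace has at most $2^{ui}$ subspaces of dimension $i$, and each of these lies in a uniformly random $u$-dimensional subspace with probability at most $(2^u/n)^i$. Two subspaces meeting in dimension $i$ share $2^i-1$ colours. Since $(1-p)^{-1}\leq e^{2p}$ and $2^i/i\leq2^u/u$ for $1\leq i\leq u$, we get
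$$\frac{\E X^2}{(\E X)^2}\leq1+\sum_{i=1}^u\Big(\frac{4^u}{n}\Big)^ie^{2p2^i}\leq1+\sum_{i\geq1}n^{-i/2}n^{i/4}=1+o(1).$$
By Chebyshev's inequality, $X>0$ with high probability.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{TheoremGeneral} makes no assumption on the host graph, so it applies in other settings as well. A Latin square of order $n$ is a proper colouring of $K_{n,n}$, and the proof of Theorem~\ref{TheoremComplete} gives the following strengthening of the bipartite result in~\cite{APS}.

\begin{theorem}
For every $\varepsilon>0$ there is a $C$ such that the following holds for all $n\geq3$ and $0<p\leq1/2$. Select each symbol of a Latin square of order $n$ independently with probability $p$. With probability at least $1-1/n$, in every submatrix with at least $Cs_0(n,p)$ rows and at least $Cs_0(n,p)$ columns, the proportion of cells holding a selected symbol lies between $(1-\varepsilon)p$ and $(1+\varepsilon)p$.
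\end{theorem}

The results also extend, with high probability and with constants depending on $\Delta$, to colourings whose colour classes have maximum degree at most $\Delta$. By Vizing's theorem such a graph splits into $\Delta+1$ properly coloured graphs, and Theorem~\ref{TheoremGeneral} can be applied to each.

The main open problem is whether the term $s^{4/3}\log^{13/3}s$ in Theorem~\ref{TheoremGeneral} can be removed. That would answer Question~\ref{Question} in full and prove Alon's conjecture with the optimal logarithmic factor. The term comes from colours that appear about $s^{2/3}$ times in $W$, for which Lemmas~\ref{LemmaSpectral} and~\ref{LemmaSampling} are equally expensive. A typical situation is a pair of sets of size about $N^{3/4}$ inside a Latin subsquare of order $N$, with $p$ slightly below $N^{-1/2}$. We know of no example in which the term is needed, but we have not been able to lower its exponent, even for abelian groups.

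\end{document}
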